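\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}

\begin{document}
\begin{center}
{\Large\bf Kaluza-Klein Picture and Interacting Nucleons:\\[1ex]
Masses and Widths of the Two-Nucleon Tower}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the Kaluza-Klein mass formula for two nucleons with their
interaction included. The setting is a potential model with one compact
dimension of radius $R$, and the coupling need not be small. We prove that at
large KK number $n$ the levels near the $n$-th threshold are copies of the
poles of the four-dimensional problem. For forces due to exchange of whole KK
towers of mesons, an $S$-wave bound state of mass $M_d$ generates resonances
with ${\cal M}_n^2=M_d^2+4n^2/R^2+(1-i)\Lambda n^{-3/2}+O(n^{-2}\ln^3n)$, and
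we calculate $\Lambda$. The widths thus fall as $n^{-5/2}$. Annihilation
breaks the proposed symmetry between the $pp$ and $p\bar p$ towers.
\end{abstract}

\section{Introduction}

In the papers \cite{1,2} Arkhipov proposed to describe the spectrum of the
two-nucleon system by the formula
\be
M_n=2\sqrt{m^2+n^2/R^2},\qquad n=1,2,3,\ldots, \label{KK}
\ee
where $m$ is the nucleon mass and $1/R=41.481$ MeV. He inferred from it that
the $pp$ and $p\bar p$ spectra coincide. However, (\ref{KK}) is the threshold
for two free KK modes. Whether a state exists there, and with what mass and
width, depends on the forces. In the later work \cite{3} the interaction term
was introduced and then neglected, and the widths were estimated as
$\Gamma_n\sim0.4\,n$ MeV.

Potential scattering on ${\mathbb R}^3\times S^1$ was studied by Khuri
\cite{4}, and bound states of first KK modes of quarks were considered in
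\cite{5}. The closest rigorous work known to us is that of Christiansen
\cite{6}. She treated bounded potentials of compact support whose Fourier
components along the circle decay uniformly as a power. She proved that the
resonances near high thresholds approach those of the potential averaged over
the circle. For smooth potentials she found the correction, of order $n^{-2}$,
and showed that in the real case the widths of the levels born from bound
states are smaller than any power of $1/n$. Her example of a step potential on
${\mathbb R}\times S^1$ shows that these laws can change without smoothness.

The force given by the Kaluza-Klein picture itself lies outside these theorems.
Each KK mode of a meson produces a Yukawa potential with the same $1/r$
singularity. Their sum has an inverse square singularity, which scales like the
kinetic energy and is not a small perturbation at any energy.

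Here we solve the large $n$ problem for this force. First, we extend the
convergence statement of \cite{6} to inverse square singularities, with no
condition on the Fourier components. Second, we obtain the leading correction
to the masses and the asymptotic value of the widths. Both obey laws different
from those in \cite{3,6}. These are statements about the model; their relation
to experiment is discussed at the end of Section 2.

\section{Kaluza-Klein tower of the interacting two-nucleon system}

\paragraph{The model.}
Consider two nucleons with zero total KK momentum. Their relative coordinates
are $x\in{\mathbb R}^3$ and the periodic variable $y\in[-\pi R,\pi R]$. Put
$r=|x|$ and $\rho=\sqrt{r^2+y^2}$. We take the mass operator in the usual form
\cite{7}
\be
\hat M^2=4(m^2+h),\qquad h=-\Delta_x-\partial_y^2+U,\qquad
U=\sum_{j\in\mathbb Z}U_j(x)e^{ijy/R}. \label{h}
\ee
In the nonrelativistic limit $U/m$ is the ordinary potential. The thresholds of
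$\hat M$ are exactly (\ref{KK}). We call $-\Delta_x+U_0$ the four-dimensional
problem.

The function $U$ is measurable and may be complex, to allow for annihilation.
We assume that for some $\mu>0$ and some real $\alpha$
\be
|U|\le C\frac{e^{-\mu r}}{\rho^2},\qquad
\lim_{\rho\to0}\rho^2U=-2\alpha R,\qquad 2\alpha R<1. \label{U}
\ee
The Hardy inequality
$\|f/\rho\|^2\le(1+\epsilon)\|\nabla f\|^2+C_\epsilon\|f\|^2$, valid for every
$\epsilon>0$, then defines $h$ through a closed form on $H^1$. For $2\alpha R>1$
the energy is unbounded below; see Bure\v s and Siegl \cite{8} for both facts.

The main example is the exchange of a finite number of mesons, of masses
$\mu_a>\mu$ and real couplings $\alpha_a$, together with all their KK modes:
\be
U_j(r)=-\sum_a\frac{\alpha_a}{r}\,e^{-r\sqrt{\mu_a^2+j^2/R^2}}+S_j(r),
\qquad \alpha=\sum_a\alpha_a<\frac1{2R}. \label{Y}
\ee
Here $S_j=S_{-j}\in C^2[0,\infty)$ is an arbitrary complex regular part, with
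$S_j$, $S_j'$, $S_j''$ bounded by $C(1+|j|)^{-2}e^{-\mu r}$. By Poisson
summation the tower of one meson contributes to $U$ the term
$-2\alpha_aR\sum_k\mu_aK_1(\mu_a\rho_k)/\rho_k$, where
$\rho_k^2=r^2+(y+2\pi kR)^2$. Hence (\ref{Y}) satisfies (\ref{U}).

We shall use two known estimates. The first holds in ${\mathbb R}^d$, $d=3,4$,
for $\Im q>0$ and $1/2<s,s'\le1$:
\be
\big\|\,|X|^{-s}(-\Delta-q^2)^{-1}|X|^{-s'}\big\|\le C|q|^{s+s'-2}. \label{Ag}
\ee
Indeed, for $|q|=1$ the resolvent with the weights $(1+|X|^2)^{-s/2}$ and
$(1+|X|^2)^{-s'/2}$ is uniformly bounded from $H^{-1}$ to $H^1$ by the limiting
absorption principle \cite{9}. The Hardy inequality and a dilation then give
(\ref{Ag}). The second estimate is due to Burq, Planchon, Stalker and
Tahvildar-Zadeh \cite{10}. In ${\mathbb R}^4$, for real $c<1$,
\be
\sup_{z\notin[0,\infty)}
\big\|\,|X|^{-1}(-\Delta-c|X|^{-2}-z)^{-1}|X|^{-1}\big\|<\infty. \label{BP}
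\ee

\paragraph{Harmonic expansion.}
During the derivation we set $R=1$ and use the measure $d^3x\,dy/2\pi$. The
bracket $(f,f')=\int ff'$ contains no complex conjugation, and the superscript
$T$ denotes the corresponding transpose. Near the $n$-th threshold we write the
complex mass as
\be
{\cal M}^2=M_n^2+4\kappa^2. \label{kap}
\ee
Fix $0<\nu'<\nu<\mu/2$ and $K>1$, and let $\kappa$ range over
$\Omega=\{|\kappa|\le K,\ \Im\kappa\ge-\nu'\}$. All estimates below hold for
large $n$, uniformly in $\Omega$.

The momentum in the channel $e^{ily}$ is $q_l=(n^2-l^2+\kappa^2)^{1/2}$. We
take $q_{\pm n}=\kappa$. For the other $l$ we take the branch close to the
positive real or positive imaginary number $\sqrt{n^2-l^2}$. It differs from
that number by $O(|n^2-l^2|^{-1/2})$, so $\Im q_l\ge-\nu/2$. If a prime marks
the omission of $l=\pm n$, then
\be
{\sum_l}'|q_l|^{-2}=O(n^{-1}\ln n),\qquad
{\sum_l}'|q_l|^{-7/4}=O(n^{-3/4}). \label{sums}
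\ee

Let $g(q)$ have the kernel $e^{iq|x-x'|}/4\pi|x-x'|$, and let $\Pi_l$ project
onto $e^{ily}$. Introduce
\[
w=e^{-\nu r}/\rho,\qquad b=e^{-\nu r}/\sqrt r,\qquad
\sigma=U/w^2,\qquad \gamma(\kappa)=b\,g(\kappa)\,b.
\]
The function $\sigma$ is bounded and tends to $-2\alpha$ as $\rho\to0$. The
operator $\gamma$ is Hilbert-Schmidt and analytic for $\Im\kappa>-\nu$. With
$e_+=\sqrt2\cos ny$ and $e_-=\sqrt2\sin ny$, define
\[
JF=\frac{\sqrt r}{\rho}\,(F_+e_++F_-e_-),\qquad F_\pm\in L^2({\mathbb R}^3).
\]
Since $\int dy/(2\pi\rho^2)\le1/(2r)$, we have
\be
\|J\|\le1,\qquad
\Big\|w\sum_l\varphi_l(x)e^{ily}\Big\|\le\sum_l\|b\varphi_l\|. \label{tri}
\ee
The free Green function $G=\sum_lg(q_l)\Pi_l$ splits as
\be
wGw=J\gamma J^T+A,\qquad A(\kappa)={\sum_l}'w\,g(q_l)\Pi_l\,w=A^T(\kappa).
\label{split}
\ee

By a \emph{level} we mean a pole in $\kappa$ of
$w(h-n^2-\kappa^2)^{-1}w=wGw(1+\sigma wGw)^{-1}$, continued from the physical
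quadrant $\Re\kappa>0$, $\Im\kappa>0$. Multiplying by $\sigma$ shows that the
levels are the poles of $(1+\sigma wGw)^{-1}$.

\paragraph{Elimination of the other channels.}
We remove the channels $l\ne\pm n$ by the projection method of Feshbach
\cite{11}. The difficulty is that $A$ does not tend to zero in norm. Let $\chi$
be the characteristic function of the ball $\rho<\delta=n^{-1/3}$. We shall
show that
\be
\|A\|\le C,\qquad \|A(1-\chi)\|\to0,\qquad \|(1+\sigma A)^{-1}\|\le C.
\label{inv}
\ee

First we move $\kappa$ to the physical point $\kappa_*=e^{i\pi/4}$, where the
energy is $z=n^2+i$. Quantities taken there carry a star. The operator $A_*$ is
bounded by the Hardy inequality. The kernel of $g(q_l)-g(q_{l*})$ is bounded by
\[
|q_l-q_{l*}|\,e^{\nu(r+r')/2}\le C|q_l|^{-1}e^{\nu(r+r')/2}.
\]
Using $w\le e^{-\nu r}/r$ and the Parseval identity, we get for the
Hilbert-Schmidt norm
\[
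\|A-A_*\|_2^2\le C{\sum}'|q_l|^{-2}\to0 .
\]
This also shows that $A(\kappa)$ is well defined and analytic.

Next we localize $A_*$. By (\ref{Ag}) with $s=s'=9/16$ we have
$\|b\,g(q_{l*})e^{-\nu r}\|\le C|q_l|^{-7/8}$. Since
$w(1-\chi)\le e^{-\nu r}/\delta$, the Cauchy inequality together with
(\ref{tri}) and (\ref{sums}) gives
\[
\|A_*(1-\chi)\|\le C\delta^{-1}\Big({\sum}'|q_l|^{-7/4}\Big)^{1/2}
=O(n^{-1/24}).
\]
The same holds for the transpose. Hence $A=\chi A_*\chi+o(1)$ in norm.

Inside the ball we may restore the channels $\pm n$, because
$\|\chi J\gamma_*\|\le\|1_{r<\delta}\gamma_*\|\to0$ for the fixed compact
operator $\gamma_*$. The full Green function $G_*$ is the sum over the images
$y\to y+2\pi k$ of the Green function of ${\mathbb R}^4$, which at distance
$\tau$ is
\[
G_4(\tau)=\frac{i\sqrt z}{8\pi\tau}H^{(1)}_1(\sqrt z\,\tau),\qquad
|G_4(\tau)|\le Cn^{1/2}\tau^{-3/2}\quad(\tau\ge1).
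\]
The images with $k\ne0$ therefore contribute to $\chi wG_*w\chi$ an operator of
norm at most $Cn^{1/2}\int\chi\rho^{-2}=O(n^{1/2}\delta^2)=O(n^{-1/6})$. The
operator $Q=\rho^{-1}G_4\rho^{-1}$ on $L^2({\mathbb R}^4)$ is uniformly bounded
by (\ref{Ag}), and $e^{-\nu r}\to1$ on the ball. We conclude that
\be
A=\chi Q\chi+o(1),\qquad \sigma A=-2\alpha\,\chi Q\chi+o(1). \label{loc}
\ee
This proves the first two relations in (\ref{inv}).

In ${\mathbb R}^4$ the resolvent identity gives
\[
(1-2\alpha Q)^{-1}=1+2\alpha\rho^{-1}(-\Delta-2\alpha\rho^{-2}-z)^{-1}\rho^{-1},
\]
which is uniformly bounded by (\ref{BP}). Also
$\|Q(1-\chi)\|\le C(n\delta)^{-7/16}\to0$, by (\ref{Ag}) with $s=1$, $s'=9/16$,
and likewise for the transpose. So $1-2\alpha\chi Q\chi$ has a uniformly
bounded inverse. This operator is the identity outside the ball, so the bound
holds on ${\mathbb R}^3\times S^1$ too. By (\ref{loc}), the last relation in
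(\ref{inv}) follows.

\paragraph{Which levels exist.}
By (\ref{split}) and (\ref{inv}), the operator $1+\sigma wGw$ is invertible if
and only if $1+W_n\gamma$ is, where
\be
W_n(\kappa)=J^T(1+\sigma A)^{-1}\sigma J
=J^T\sigma J-J^T(1+\sigma A)^{-1}\sigma A\sigma J. \label{W}
\ee
Note that $W_n=W_n^T$ is uniformly bounded. The levels are thus the zeros of
the regularized determinant $D_n(\kappa)=\det_2(1+W_n\gamma)$, and we count
them by the order of the zero. In the same way the poles of the
four-dimensional problem are the zeros of
\[
D(\kappa)={\det}_2(1+W\gamma(\kappa)),\qquad W=U_0/b^2,
\]
taken on $L^2({\mathbb R}^3)$. They are isolated, since $D\to1$ as
$\kappa\to i\infty$.

The $2\times2$ matrix $J^T\sigma J-W$ has entries that are linear combinations
of $U_{\pm2n}/b^2$. These functions are uniformly bounded. They tend to zero
for almost every $x$ by the Riemann-Lebesgue lemma. For a fixed $F$ we also
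have, by (\ref{inv}),
\[
\|A\sigma JF\|\le C\|A(1-\chi)\|\,\|F\|+C\|1_{r<\delta}F\|\to0 .
\]
Hence $W_n\to W$ strongly. The operators $\gamma(\kappa)$, $\kappa\in\Omega$,
form a compact set in the Hilbert-Schmidt norm, and $\det_2$ is Lipschitz on
bounded sets in that norm \cite{12}. Therefore, uniformly in $\Omega$,
\be
\|(W_n-W)\gamma\|_2\to0,\qquad D_n(\kappa)\to D(\kappa)^2. \label{conv}
\ee
The Hurwitz theorem now gives our first result.

\medskip\noindent
{\bf I.} {\it Let $U$ satisfy (\ref{U}). Each zero $\kappa_0$ of $D$ of order
$p$ with $\Im\kappa_0>-\mu/2$ attracts exactly $2p$ levels as $n\to\infty$. For
them
\be
{\cal M}_n^2=M_n^2+4\kappa_0^2+o(1). \label{I}
\ee
A compact subset of this half-plane which is free of zeros of $D$ contains no
levels for large $n$.}

\paragraph{The correction for meson exchange.}
Now let $U$ be given by (\ref{Y}). We fix a real spherical harmonic of order
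$\ell$ and a parity $\pm$ under $y\to-y$. All the operators above preserve this
sector, and in it the determinants converge as in (\ref{conv}), without the
square. We pass to reduced radial functions. Then $g(q)$ is the outgoing Green
function of $H=-d^2/dr^2+\ell(\ell+1)/r^2$.

Let $\kappa_0$, an interior point of $\Omega$, be a simple zero of the
four-dimensional determinant in this partial wave. The sector then contains
exactly one level $\kappa_n\to\kappa_0$. The kernel of $1+\gamma(\kappa_0)W$ is
spanned by $F_0=bu$, where $u=-g(\kappa_0)U_0u$ is the regular solution of the
radial equation. The kernel of the transpose is spanned by $Y=WF_0$. Reduction
to these one-dimensional kernels shows that the derivative of the determinant
at $\kappa_0$ is a nonzero multiple of
\be
N=(Y,\gamma'(\kappa_0)Y)=(U_0u,\,g'(\kappa_0)U_0u). \label{N}
\ee
So simplicity of the zero means $N\ne0$. If $\Im\kappa_0>0$, then
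$g'=2\kappa g^2$ and $N=2\kappa_0\int u^2dr$.

The sources feeding the other channels are $f_j=U_ju=(rU_j)(u/r)$. Writing
$u=r^{\ell+1}a(r)$, we have from the radial equation
\[
a'(r)=\int_0^1\tau^{2\ell+1}\Phi(\tau r)\,d\tau,\qquad
\Phi=r(U_0-\kappa_0^2)a .
\]
Hence $u/r\in C^2[0,\infty)$. By $u=-gU_0u$ and the radial equation, $u/r$ and
its first two derivatives are $O(e^{\nu r})$. Put
$\omega_j=\sqrt{\mu^2+j^2}$. For $p=0,1,2$ the $p$-th derivative of $rU_j$ is
bounded by $C\omega_j^pe^{-\omega_jr}+C\omega_j^{-2}(1+r)e^{-\mu r}$. Since
$2\nu<\mu$, we obtain
\be
\int_0^\infty e^{\nu r}|f_j^{(p)}|\,dr\le C\omega_j^{p-1},\qquad
f_j=f_{-j},\qquad f_j(0)=-\alpha u'(0). \label{f}
\ee

We claim that for $|q|\ge1$ and $\Im q\ge-\nu/2$, uniformly in $j$,
\be
|g(q)f_j(r)|\le C|q|^{-2}\min(1,|q|r)^{1/2}\,e^{\nu r/2}, \label{a}
\ee
\be
(f_j,g(q)f_j)=-\frac{(f_j,f_j)}{q^2}+\frac{i\alpha^2u'(0)^2}{q^3}
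+O\Big(\frac{\omega_j}{|q|^4}\Big). \label{b}
\ee
Write $f=f_j$ and $\varphi=g(q)f$. For $\ell=0$ the kernel of $g$ is
$\sin(qr_<)e^{iqr_>}/q$. One integration by parts gives
\begin{align*}
q^2\varphi&=f(0)e^{iqr}-f+e^{iqr}\int_0^r\cos(q\tau)f'\,d\tau
+i\sin(qr)\int_r^\infty e^{iq\tau}f'\,d\tau,\\
-iq\varphi'&=f(0)e^{iqr}+e^{iqr}\int_0^r\cos(q\tau)f'\,d\tau
+\cos(qr)\int_r^\infty e^{iq\tau}f'\,d\tau .
\end{align*}
By (\ref{f}) both right-hand sides are $O(e^{\nu r/2})$. Together with
$\varphi(0)=0$ this proves (\ref{a}). A second integration by parts gives
$q^2\varphi=f(0)e^{iqr}-f-gf''$, whence
\[
q^2(f,\varphi)=f(0)(e^{iqr},f)-(f,f)-(\varphi,f'').
\]
Here $(e^{iqr},f)=if(0)/q+O(\omega_j|q|^{-2})$ by (\ref{f}), and
$(\varphi,f'')=O(\omega_j|q|^{-2})$ by (\ref{f}) and (\ref{a}). This proves
(\ref{b}).

For $\ell\ge1$ we have $u'(0)=0$ and $|u/r|\le Cre^{\nu r}$. The bounds on
$rU_j$ then give $|f|/r+r|Hf|\le Ce^{-\nu r}$, uniformly in $j$. The standard
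bounds on Riccati-Bessel functions \cite{13} give
\[
|g(q;r,r')|\le C\min(r,r',|q|^{-1})\,e^{\nu(r+r')/2}.
\]
The minimum is at most $(r'\min(1,r))^{1/2}$. So the identity
$q^2\varphi=-f+gHf$ yields
$|\varphi|\le C|q|^{-2}\min(1,r)^{1/2}e^{\nu r/2}$. This implies (\ref{a}). It
also implies
$q^2(f,\varphi)+(f,f)=(\varphi,Hf)=O(|q|^{-2})$, which is (\ref{b}).

Now put $Z=W_n-W$ and $\varepsilon=n^{-1}\ln^{3/2}n$. We have
$w\sigma JF_0=Uue_\pm$. Up to a phase, the $l$-th Fourier component of this
function is $(f_{l-n}\pm f_{l+n})/\sqrt2$. From (\ref{tri}) and (\ref{a}),
\be
\|A\sigma JF_0\|\le C{\sum}'|q_l|^{-2}(1+\ln|q_l|)^{1/2}=O(\varepsilon).
\label{small}
\ee
In our sector $J^T\sigma J-W=\pm U_{2n}/b^2$. The bound on $rU_{2n}$ gives
$\|f_{2n}/b\|=O(n^{-1})$ and $(u,f_{2n})=O(n^{-2})$. Thus (\ref{W}) implies
\be
\|ZF_0\|=O(\varepsilon). \label{Z1}
\ee
Next insert in (\ref{W}) the exact identity
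$(1+\sigma A)^{-1}=1-\sigma A+\sigma A(1+\sigma A)^{-1}\sigma A$. Between two
vectors $F_0$ the last term is $O(\varepsilon^2)$, by (\ref{inv}) and
(\ref{small}). This is why no smallness of the coupling is needed. Using
$q_l=q_{-l}$, we are left with
\be
(F_0,ZF_0)=-{\sum_l}'\big[(f_{l-n},g(q_l)f_{l-n})\pm(f_{l-n},g(q_l)f_{l+n})\big]
+O(\varepsilon^2). \label{second}
\ee

By (\ref{f}), (\ref{a}) and the symmetry of $g$,
\[
|(f_j,g(q)f_{j'})|\le C|q|^{-2}/\max(\omega_j,\omega_{j'}).
\]
Hence the cross terms in (\ref{second}), and the diagonal terms with
$|l-n|>n/2$, add up to $O(n^{-2}\ln n)$. The remaining terms have $l=n\pm j$
with $1\le j\le n/2$. For them $q_{n\pm j}^2=\mp2nj-j^2+\kappa^2$, and therefore
\begin{align*}
q_{n-j}^{-2}+q_{n+j}^{-2}&=O(n^{-2}),\\
q_{n-j}^{-3}+q_{n+j}^{-3}&=(1+i)(2nj)^{-3/2}\,[1+O(j/n)].
\end{align*}
We apply (\ref{b}) to these terms. Since $(f_j,f_j)=O(1/j)$, its first term sums
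to $O(n^{-2}\ln n)$. So does its remainder, which is $O(n^{-2}j^{-1})$. In the
middle term, the corrections $O(j/n)$ and the extension of the sum to all
$j\ge1$ cost $O(n^{-2})$. Consequently
\be
(F_0,ZF_0)=(1-i)\,\zeta(3/2)\,\frac{\alpha^2u'(0)^2}{(2n)^{3/2}}
+O(\varepsilon^2), \label{Z2}
\ee
where $\zeta$ is the Riemann zeta function.

It remains to convert (\ref{Z2}) into the shift $t=\kappa_n-\kappa_0$. Let
$L=1+\gamma(\kappa_0)W$ and $L_n=1+\gamma(\kappa_n)W_n(\kappa_n)$. By the
transpose of (\ref{conv}), $\|L_n-L\|\to0$. The Fredholm operator $L$ is bounded
below on the orthogonal complement of $F_0$, and so is $L_n$, uniformly. The
null vector of $L_n$ can therefore be normalized as $F_0+\xi$ with
$\xi\perp F_0$. By (\ref{Z1}),
\[
\|\xi\|\le C\|L_n\xi\|=C\|L_nF_0\|\le C(|t|+\varepsilon).
\]
We pair the equation $L_n(F_0+\xi)=0$ with $Y$. Using $L^TY=0$,
$\gamma(\kappa_0)Y=-F_0$ and $Z^T=Z$, we find
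\begin{align*}
0&=\big(Y,[\gamma(\kappa_n)-\gamma(\kappa_0)]W_n(F_0+\xi)\big)-(ZF_0,F_0+\xi)\\
&=tN-(F_0,ZF_0)+O(|t|^2+\varepsilon^2).
\end{align*}
Since $t\to0$ and $N\ne0$, this gives $t=O(n^{-3/2})$. So $|t|^2$ is absorbed in
$\varepsilon^2$. Restoring $R$, we arrive at our second result.

\medskip\noindent
{\bf II.} {\it Let $U$ be given by (\ref{Y}). Let $\kappa_0$, with
$\Im\kappa_0>-\mu/2$, be a simple zero of the four-dimensional determinant in
any partial wave. Then for each parity in $y$ the corresponding level is}
\be
\kappa_n=\kappa_0+(1-i)\,\zeta(3/2)\,
\frac{\alpha^2R^3\,u'(0)^2}{N\,(2n)^{3/2}}+O(n^{-2}\ln^3n). \label{II}
\ee

\paragraph{Masses and widths.}
Suppose that $U$ is real and that the four-dimensional problem has an $S$-wave
bound state, like the deuteron. Let $\kappa_0=i\beta$ and
$M_d^2=4(m^2-\beta^2)$, and let $\psi=u/(\sqrt{4\pi}\,r)$ be the normalized wave
function. Then (\ref{kap}) and (\ref{II}) give the formula which replaces
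(\ref{KK}):
\be
\boxed{\;\begin{aligned}
{\cal M}_n^2&=M_d^2+\frac{4n^2}{R^2}+(1-i)\frac{\Lambda}{n^{3/2}}
+O\Big(\frac{\ln^3n}{n^2}\Big),\\
\Lambda&=4\sqrt2\,\pi\,\zeta(3/2)\,\alpha^2R^3|\psi(0)|^2 .
\end{aligned}\;} \label{main}
\ee
A regular $S$-wave solution has $\psi(0)\ne0$. So for $\alpha\ne0$ all the high
levels of this tower are resonances of nonzero width. Put
$\Gamma_n=-2\Im{\cal M}_n$ and $\bar M_n=(M_d^2+4n^2/R^2)^{1/2}$. Then, with
relative error $O(n^{-1/2}\ln^3n)$,
\be
\Gamma_n\simeq\frac{\Lambda}{\bar M_n\,n^{3/2}}\simeq\frac{\Lambda R}{2n^{5/2}},
\qquad \Re{\cal M}_n-\bar M_n\simeq\frac{\Gamma_n}{2}. \label{width}
\ee
The widths for decay into lower two-nucleon channels thus decrease with $n$, in
contrast with the linear growth estimated in \cite{3}. The second relation in
(\ref{width}) contains no parameter of the force. It arises because the closed
channel $n+j$ moves the level along the real axis by as much as the open
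channel $n-j$ moves it along the imaginary axis.

We can also say exactly when (\ref{KK}) is recovered. By result I, levels with
${\cal M}_n^2-M_n^2\to0$ exist if and only if $D(0)=0$. In the $S$ wave this
means an infinite scattering length. There $g'(0)$ has the kernel $irr'$, so
$N=iu(\infty)^2\ne0$, and (\ref{II}) gives ${\cal M}_n^2=M_n^2+O(n^{-3})$. The
different cases are collected in Table 1.

\begin{table}[ht]
\begin{center}
\caption{$S$-wave KK towers at large $n$ for the force (\ref{Y}) with
$\alpha\ne0$.}
\vspace{3mm}
{\small
\begin{tabular}{|l|c|c|}\hline
Four-dimensional pole & $\lim({\cal M}_n^2-M_n^2)$ & Levels\\ \hline
none in $\Omega$ & -- & none in $\Omega$\\
bound state, $\kappa_0=i\beta$, $U$ real & $-4\beta^2$ &
$\Gamma_n\propto n^{-5/2}$\\
virtual state, $\kappa_0=-i\beta$ & $-4\beta^2$ & virtual, $\Im\kappa_n<0$\\
zero energy, $\kappa_0=0$ & $0$ & approach threshold\\
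absorptive, $\Im\kappa_0>0$ & $4\kappa_0^2$, not real &
$\Gamma_n\propto n^{-1}$\\ \hline
\end{tabular}}
\end{center}
\end{table}

\paragraph{The $pp$ and $p\bar p$ towers.}
Let the $p\bar p$ potential satisfy (\ref{U}) and describe annihilation, so that
$\Im U_0\le0$, with strict inequality on some open set. Then its determinant $D$
has no zeros on the imaginary axis. Indeed, for imaginary $\kappa$ the kernel of
$\gamma$ is real and symmetric. If $F=-\gamma WF$, then $\int\overline{WF}\,F$
is real, and hence $\int\Im W\,|F|^2=0$. So $F/b$ vanishes on an open set. It
solves a Schr\"odinger equation whose potential is locally bounded away from the
origin, and unique continuation gives $F=0$.

Bound and virtual poles of the nucleon-nucleon system lie on the imaginary axis
and have $\kappa_0^2\le0$. We have just seen that no $p\bar p$ pole has
$\kappa_0^2\le0$. By (\ref{I}), the nucleon-nucleon towers built on such poles
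stay separated in ${\cal M}^2$ from all $p\bar p$ levels in $\Omega$, by a gap
that does not close as $n\to\infty$. The symmetry proposed in \cite{2} holds for
the thresholds, but it fails for these levels.

\paragraph{Relation to experiment.}
Our results are asymptotic in $n$. We have not evaluated the constants in the
remainders, so we quote no numerical masses for the range $n\le38$ tabulated in
\cite{2}. The model also leaves out Coulomb and tensor forces and meson
production.

Nor do the results supply evidence for the value $1/R=41.481$ MeV. Of the 23
diproton masses listed with errors in Table 1 of \cite{2}, five differ from
(\ref{KK}) by more than four quoted errors: those at 1898, 1980, 1999, 2192 and
2282 MeV. The EDDA experiment found no narrow resonances in elastic $pp$
scattering between 2200 and 2800 MeV; see the review \cite{14}. If all Standard
Model fields propagate in a flat extra dimension, electroweak data alone require
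$1/R$ to be at least several hundred GeV \cite{15}.

\section{Conclusion}

We have determined the large $n$ behaviour of the levels near the two-nucleon KK
thresholds. The result holds for all potentials of the class (\ref{U}), up to
the critical coupling at which the system collapses. A tower exists exactly when
the four-dimensional problem has a pole, and the free formula (\ref{KK})
corresponds to a pole at zero energy. For meson exchange the masses and widths
are given by (\ref{main}) and (\ref{width}). Annihilation removes the degeneracy
between the nucleon-nucleon towers built on bound or virtual states and the
$p\bar p$ towers. A series of resonances attributed to this mechanism can
therefore be tested by its widths as well as by its masses. Explicit remainders
at small $n$ and the inclusion of the tensor force remain open.

\end{document}
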